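\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\real}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\uu}{\underline{u}}
\DeclareMathOperator{\capa}{Cap}

\begin{document}

\title{\bf A porous medium equation with spatially inhomogeneous absorption: self-similar solutions without radial symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify all the non-negative self-similar solutions $u(x,t)=t^{-\alpha}f(xt^{-\beta})$ to
$$
\partial_tu=\Delta u^m-|x|^{\sigma}u^p,\qquad (x,t)\in\real^N\times(0,\infty),
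$$
in the whole range $N\geq1$, $1<m<p$, $\sigma>0$, with no assumption of symmetry, monotonicity or decay. The profiles are parametrized by the possibly infinite measures on the unit sphere which are increasing limits of measures of finite energy. Two measures give the same profile if and only if they agree on quasi-open sets. There is a single additional profile, which exists for $p<m+(\sigma+2)/N$ and is that of the radial very singular solution. In particular, every compactly supported profile is radially symmetric. The parameter reduces to an arbitrary closed subset of the sphere, together with an arbitrary Radon measure on its complement, if and only if $(N-1)(p-m)<2$.
\end{abstract}

\section{Introduction and main results}

This paper deals with the absorption-diffusion equation
\begin{equation}\label{eq1}
\partial_tu=\Delta u^m-|x|^{\sigma}u^p,\qquad (x,t)\in\real^N\times(0,\infty),
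\end{equation}
where $N\geq1$, $1<m<p$ and $\sigma>0$. Our goal is to list all its non-negative self-similar solutions. These are the solutions in which the spreading of mass by diffusion and its loss by absorption stay in balance at every scale, and they are the expected patterns for large times.

For $\sigma=0$, the radial self-similar solutions, and among them the very singular one, are studied in \cite{PT86,KV88,Le97}. For $\sigma>0$, Iagar and Munteanu \cite{IM25} classified the radial profiles by a phase space analysis. They left a uniqueness conjecture open and proved it in \cite{IM26}, where they also identify several of these solutions as large time limits. The ranges $p=m$ and $1<p<m$ are considered in \cite{IL26} and \cite{IM26b}. The classification in \cite{IM25,IM26} rests on an ordinary differential equation, and thus does not see non-radial solutions.

Non-radial self-similar solutions are known for $m=1$ and $\sigma=0$, see \cite{CDEW}. Describing all of them is a problem on initial traces. For the semilinear equation, the trace formed by a closed set and a Radon measure determines the solution only for subcritical exponents \cite{MV99}. The supercritical case was settled by Gkikas and V\'eron \cite{GV}, by means of the fine traces and $\sigma$-moderate solutions which originate in the work of Dynkin and Kuznetsov \cite{DyK}. These results are the model for our statements. For $m>1$ and $\sigma=0$, initial traces are studied in \cite{Ch01,CV02}, and capacitary conditions on measure data are given in \cite{BN}. Eq. \eqref{eq1} presents two difficulties. The diffusion is degenerate, so that the linear representation formulas and convexity arguments of the semilinear theory are not available. Moreover, self-similar data are singular, and possibly non-integrable, at the very point where the absorption vanishes.

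\medskip

\noindent\textbf{Main results.} Set $L=\sigma(m-1)+2(p-1)$ and
$$
\alpha=\frac{\sigma+2}{L},\qquad \beta=\frac{p-m}{L},\qquad \theta=\frac{\sigma+2}{p-m},\qquad p_F(\sigma)=m+\frac{\sigma+2}{N}.
$$
A \emph{profile} is a continuous function $f\geq0$ on $\real^N$ which solves
\begin{equation}\label{prof}
\Delta f^m+\alpha f+\beta y\cdot\nabla f-|y|^{\sigma}f^p=0
\end{equation}
in the sense of distributions, so that $u(x,t)=t^{-\alpha}f(xt^{-\beta})$ solves \eqref{eq1}. By \cite[Theorems 1.1--1.3]{IM25} and \cite[Theorem 2.1]{IM26}, the non-zero bounded radial profiles are the following:
\begin{itemize}
\item one profile $f^*$ with $f^*(y)\sim((p-1)|y|^{\sigma})^{-1/(p-1)}$ as $|y|\to\infty$;
\item for each $K\in(0,\infty)$, one profile with $|y|^{\theta}f(y)\to K$;
\item only if $p<p_F(\sigma)$, one compactly supported profile $f_*$.
\end{itemize}
If $p\geq p_F(\sigma)$, their values at the origin fill the interval $(0,f^*(0)]$.

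We need some potential theory on the unit sphere $\Sp$ of $\real^N$, with surface measure $d\omega$ (the counting measure if $N=1$). Let
$$
q=p-m+1,\qquad q'=\frac{q}{q-1},
$$
and endow $\Sigma=\Sp\times(0,1)$ with the measure $r\,dr\,d\omega$. For a measure $\mu$ on $\Sp$ and a function $g$ on $\Sigma$, define the mutually adjoint operators
$$
I\mu(\omega,r)=r^{1-N}\mu(B(\omega,r)),\qquad I^*g(\omega)=\int_0^1\int_{\Sp\cap B(\omega,r)}r^{2-N}g(\omega',r)\,d\omega'\,dr.
$$
We say that $\mu\geq0$ has \emph{finite energy} if $I\mu\in L^q(\Sigma)$. We denote by $\mathcal M$ the set of Borel measures on $\Sp$ which are limits of increasing sequences of measures of finite energy. For instance, $h\,d\omega\in\mathcal M$ for every measurable $h:\Sp\to[0,\infty]$. Let
$$
\capa(E)=\inf\{\|g\|_{L^{q'}(\Sigma)}^{q'}:\ g\geq0,\ I^*g\geq1\ \text{on}\ E\}.
$$
By Wolff's inequality \cite[Section 4.5]{AH}, this is equivalent to the Bessel capacity $C_{2/q,q'}$ of the sphere, although we will not use this fact. A Borel set $O\subset\Sp$ is \emph{quasi-open} if there are open sets $G$ of arbitrarily small capacity such that $O\cup G$ is open.

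Our first result holds in the whole range of exponents.

\begin{theorem}\label{th.gen}
Let $N\geq1$, $p>m>1$ and $\sigma>0$. To each $\nu\in\mathcal M$ corresponds a profile $f_\nu$, with $f_0\equiv0$, in such a way that the following statements hold.

(a) If $p\geq p_F(\sigma)$, every profile is of the form $f_\nu$. If $p<p_F(\sigma)$, exactly one profile is not of this form, namely $f_*$.

(b) We have $f_\nu\leq f_{\nu'}$ if and only if $\nu(O)\leq\nu'(O)$ for every quasi-open set $O$. In particular, $f_\nu=f_{\nu'}$ if and only if $\nu$ and $\nu'$ agree on quasi-open sets.

(c) Let $0\leq\varphi\in C(\Sp)$. If $\nu$ is finite on a neighborhood of the support of $\varphi$, or if $\int\varphi\,d\nu=\infty$, then
$$
\lim_{r\to\infty}r^{\theta}\int_{\Sp}f_\nu(r\omega)\varphi(\omega)\,d\omega=\int_{\Sp}\varphi\,d\nu.
$$
\end{theorem}

By parts (a) and (c), every profile has a \emph{trace at infinity} $(S,\mu)$. Here $S\subset\Sp$ is the closed set of points such that the integral of $r^\theta f(r\,\cdot)$ over each of their neighborhoods tends to infinity, and the Radon measure $\mu$ is the weak limit of $r^\theta f(r\,\cdot)$ on $\Sp\setminus S$. Whether this simpler object classifies the profiles is decided by a second critical exponent, $m+2/(N-1)$, which does not depend on $\sigma$.

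\begin{theorem}\label{th.trace}
(a) Let $(N-1)(p-m)<2$. Every pair $(S,\mu)\neq(\emptyset,0)$, with $S\subset\Sp$ closed and $\mu\geq0$ a Radon measure on $\Sp\setminus S$, is the trace at infinity of exactly one profile.

(b) Let $(N-1)(p-m)\geq2$. No profile has a trace $(S,\mu)$ in which $\mu$ has an atom, and infinitely many profiles have a trace with $S=\Sp$.
\end{theorem}

We also obtain that the uniqueness theorems of \cite{IM25,IM26} do not require radial symmetry.

\begin{theorem}\label{th.sym}
Let $p>m$ and let $f\not\equiv0$ be a profile.

(a) If $\liminf_{r\to\infty}r^\theta\int_\Sp f(r\omega)\,d\omega=0$, in particular if $f$ has compact support, then $p<p_F(\sigma)$ and $f=f_*$.

(b) If $r^\theta f(r\,\cdot)$ converges weakly in the sense of measures to a constant $K\in(0,\infty)$, then $f$ is radially symmetric.

(c) If $|y|^\theta f(y)\to\infty$ as $|y|\to\infty$, then $f=f^*$.

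\noindent Moreover, every non-zero profile satisfies $f\leq f^*$, and also $f\geq f_*$ if $p<p_F(\sigma)$.
\end{theorem}

\noindent\textbf{Remark.} The radial solutions of \eqref{prof} with $f(0)>f^*(0)$ are positive and eventually increasing \cite[Theorem 1.1(b)]{IM25}. By the last assertion, they cannot be global. They blow up at a finite radius, and the quoted statement has to be read on the maximal interval of existence.

\medskip

\noindent\textbf{Organization of the paper.} The main point is that a self-similar solution is determined by the solutions of finite mass lying below it. We prove this by sliding along the family of rescalings used for radial profiles in \cite{IM25}. Without symmetry, the contact may take place on an irregular free boundary, or at infinity along an arbitrary set of directions. Section \ref{sec.prep} reduces the comparison to points where a blow-up argument can be performed. Section \ref{sec.test} constructs capacitary test functions and the solutions of finite mass. The sliding is carried out in Section \ref{sec.comp}, and the theorems are proved in Section \ref{sec.thm}.

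\section{Some preparatory results}\label{sec.prep}

A \emph{solution} is a non-negative continuous weak solution with $\nabla u^m\in L^2_{\rm loc}$. For profiles, the last condition follows from \eqref{prof} by elliptic regularity. The self-similar solutions are those invariant under the scaling
\begin{equation}\label{scal}
u\mapsto R^{\theta}u(Rx,R^{1/\beta}t),\qquad R>0,
\end{equation}
which preserves both \eqref{eq1} and the porous medium equation $\partial_tu=\Delta u^m$ (PME). We also set
$$
T_ku(x,t)=ku(x,k^{m-1}t),\qquad \ell_u(x,t)=\big(tu(x,t)^{m-1}\big)^{1/2}.
$$
If $u$ solves \eqref{eq1}, then $T_ku$ solves the same equation with the absorption multiplied by $k^{m-p}$. Moreover, $T_kT_{k'}=T_{kk'}$ and $\ell_{T_ku}(x,t)=\ell_u(x,k^{m-1}t)$. We write $\ell$ for $\ell_u$. Measures are non-negative, $|\lambda|$ is the total mass of $\lambda$, and $jB$ is the concentric dilate of a ball or cube $B$. Unless otherwise stated, constants depend only on $N,m,p,\sigma$.

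\subsection{Known facts}

We use the following classical results, for which \cite{VPME} is a general reference.

\smallskip

\noindent\textbf{(K1)} The Cauchy problem for \eqref{eq1} with bounded data is well posed. The comparison principle (also in bounded cylinders) and the $L^1$ contraction of positive parts hold. Solutions are classical where they are positive. A family of weak solutions for which $u$ and $\partial_tu-\Delta u^m$ are locally uniformly bounded is locally equicontinuous \cite{DiB}. If $u,v$ solve \eqref{eq1}, $k\geq1$ and $W=(u-T_kv)_+$, Kato's inequality gives
\begin{equation}\label{kato}
\begin{gathered}
\partial_tW\leq\Delta Z-|x|^\sigma Y,\qquad 0\leq Z\leq mu^{m-1}W,\\
Y\geq\max\{u^{p-1}W,\ (1-k^{m-p})u^p\one_{\{W>0\}}\},
\end{gathered}
\end{equation}
with $Z=(u^m-(T_kv)^m)_+$ and $Y=(u^p-k^{m-p}(T_kv)^p)\one_{\{W>0\}}$.

\smallskip

\noindent\textbf{(K2)} For a finite measure $\lambda$ with compact support, the PME has a unique solution $P_\lambda$ with initial trace $\lambda$ \cite{Pi82}. It has mass $|\lambda|$, has bounded support for bounded times, and increases with $\lambda$. It depends continuously on $\lambda$ under weak convergence with supports in a fixed compact set. By the local estimate in \cite{BCP}, for every $r>0$,
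\begin{equation}\label{bcp}
tM_r\lambda(x)^{m-1}\leq cr^2\quad\Longrightarrow\quad tP_\lambda(x,t)^{m-1}\leq r^2,
\end{equation}
where $M_r\lambda(x)=\sup_{R\geq r}(r/R)^{2/(m-1)}R^{-N}\lambda(B(x,R))$. In particular,
\begin{equation}\label{smooth}
\ell_{P_\lambda}(x,t)\leq\rho(t):=C(t|\lambda|^{m-1})^{1/(N(m-1)+2)}.
\end{equation}

\noindent\textbf{(K3)} Every solution $P$ of the PME in a strip $\real^N\times(0,T)$ has a Radon measure $\mu_P$ as initial trace \cite{AC}. Solutions with ordered traces are ordered \cite{BCP,DK}. The pressure $\pi=mP^{m-1}/(m-1)$ satisfies the Aronson--B\'enilan inequality \cite{AB}
\begin{equation}\label{ab}
\partial_t\pi\geq|\nabla\pi|^2-\kappa_0\frac{\pi}{t},\qquad \kappa_0=\frac{N(m-1)}{N(m-1)+2}<1.
\end{equation}

\subsection{Universal bound and spreading}

For bounded data, a sharper form of the next bound is given in \cite{IM26}. We need it without any growth assumption.

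\begin{lemma}\label{lem.univ}
Every solution to \eqref{eq1} satisfies $u(x,t)^{p-1}\leq Ct^{-1}(|x|+t^\beta)^{-\sigma}$.
\end{lemma}

\begin{proof}
For $a>0$ and $C$ large, the Keller--Osserman function
\begin{equation}\label{ko}
\phi(x)=C\left[\frac{R^2}{a(R^2-|x-x_0|^2)^2}\right]^{1/(p-m)}
\end{equation}
satisfies $\Delta\phi^m\leq a\phi^p$ in $B(x_0,R)$. Let $h(t)=((p-1)a(t-\tau))^{-1/(p-1)}$ and $w=(h^m+\phi^m)^{1/m}$. Then $\partial_tw\geq h'=-ah^p$ and $w^p\geq h^p+\phi^p$, so that $\partial_tw\geq\Delta w^m-aw^p$. We compare $u$ with $w$ for $R=|x_0|/2$ and $a=R^\sigma$, and let $\tau\to0$. This gives
$$
u(x,t)\leq C(t|x|^\sigma)^{-1/(p-1)}+C|x|^{-\theta}.
$$
As $\theta>\sigma/(p-1)$, the claim follows for $t=1$ and $|x|\geq1$. In $B(0,1)\times(\tau,1]$ we compare with $(t-\tau)^{-1/(m-1)}[M(2-|x|^2)]^{1/m}$. For $M$ large, this is a supersolution which exceeds $u$ on $|x|=1$. Hence the claim holds for $t=1$, and then for all $t$ by \eqref{scal}.
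\end{proof}

\begin{lemma}\label{lem.spread}
There is $b\in(0,1/2)$ such that, for every self-similar solution $u$, the function $\ell$ is non-decreasing in $t$ and
\begin{equation}\label{spread}
\ell(x,t)\leq C_\Lambda\big(\ell(x',\Lambda t)+|x-x'|\big),\qquad x,x'\in\real^N,\ t>0,\ \Lambda>1,
\end{equation}
where $C_\Lambda\leq C\Lambda^{-b}$ for $\Lambda\geq2$. In particular, a non-zero profile is positive at the origin.
\end{lemma}

\begin{proof}
Monotonicity follows from the homogeneity argument of \cite{BC}. For $k>1$, comparison gives $u(x,\tau+t)\leq ku(x,\tau+k^{m-1}t)$, and we let $\tau\to0$.

In \eqref{spread} we may take $t=1$. Let first $\Lambda\leq2$. By Lemma \ref{lem.univ}, $|x|^\sigma u^{p-1}\leq C_0$ for $t\geq1/2$. Let $P$ solve the PME with $P(0)=u(1-\eps)$. By comparison,
$$
u(x,1)\leq P(x,\eps),\qquad u(x',\Lambda)\geq e^{-2C_0}P(x',s),\qquad s=\int_0^{\Lambda-1+\eps}e^{-C_0(m-1)\tau}\,d\tau.
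$$
Fix $\eps=\eps(\Lambda)\leq1/2$ such that $2\eps\leq s\leq2$. Integrating \eqref{ab} along a segment, as in \cite{AuB}, yields $\eps\pi(x,\eps)\leq s\pi(x',s)+|x-x'|^2$. This proves \eqref{spread} for $\Lambda\leq2$.

Let now $u(x,1)>0$ and $\tilde u(z,s)=u(x+\ell(x,1)z,s)/u(x,1)$. By Lemma \ref{lem.univ}, $\tilde u$ solves \eqref{eq1} with a weight $\tilde a(z)\leq C(1+|z|)^\sigma$ in place of $|x|^\sigma$. By the case $\Lambda=2$, we have $\tilde u(\cdot,2)\geq c$ in $B(0,c)$. Let $w$ be the function with pressure $\pi=s^{-1}(\kappa^2s^{2b}-b|z|^2/2)_+$. In its positivity set, for $s\geq2$ and $\kappa^2\leq b$,
\begin{gather*}
\partial_s\pi-(m-1)\pi\Delta\pi-|\nabla\pi|^2=-(1-2b-N(m-1)b)\frac{\pi}{s},\\
\tilde aw^{p-1}\leq C\kappa^{2(p-1)/(m-1)}s^{b\sigma-(1-2b)(p-1)/(m-1)}.
\end{gather*}
Since $p>m$, we can fix $b$ so small that $2b+N(m-1)b<1$ and the last exponent is at most $-1$. For $\kappa$ small, $w$ is then a subsolution lying below $\tilde u$ at $s=2$. Thus $\kappa^2s^{2b}\leq C(\ell_{\tilde u}(z,s)^2+|z|^2)$ for $s\geq2$, which is \eqref{spread}. For the last assertion, take $x'=0$ and let $\Lambda\to\infty$.
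\end{proof}

\subsection{Slow points}

Given $K_0$, we call $(x,t)$ a \emph{slow point} of $u$ if $0<\ell(x,4t)\leq K_0\ell(x,t)$. The next lemma replaces any analysis of the free boundary.

\begin{lemma}\label{lem.slow}
There is $K_0>1$ with the following property. If $u,v$ are self-similar solutions, $k\geq1$, and $u\leq T_kv$ at all slow points of $u$, then $u\leq T_kv$ everywhere.
\end{lemma}

\begin{proof}
Let $W=(u-T_kv)_+$ and $d_t(x)=\inf_{x'}\{\ell(x',t)+|x-x'|\}$. The function $d_t$ is 1-Lipschitz and non-decreasing in $t$, and $d_t\leq\ell(\cdot,t)\leq Ct^\beta$. Points where $W>0$ are not slow, so \eqref{spread} gives
\begin{equation}\label{fast}
d_s(x)\leq\ell(x,s)\leq\frac{\ell(x,4s)}{K_0}\leq\frac{C_2d_{8s}(x)}{K_0}\qquad\text{if }W(x,s)>0.
\end{equation}
Set $a=2/(m-1)$, $\varpi(x)=\exp(-\sqrt{1+|x|^2})$ and
$$
J(t)=\int_{\{W(t)>0\}}W(t)\,d_{8t}^{-a}\,\varpi\,dx.
$$
As $W\leq u=t^{-1/(m-1)}\ell^a$, we have $J(t)\leq Ct^{-1/(m-1)}$ by \eqref{fast}.

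Fix $t,\eps\in(0,1]$ and let $h=d_{8t}+d_{64t}/K_0+\eps$. This function is 2-Lipschitz and bounded by a constant. There is a smooth $\tilde h$ comparable to $h$, with $|\nabla\tilde h|\leq C$ and $|D^2\tilde h|\leq C/h$. Indeed, one can restrict to $\{x_{N+1}=0\}$ the regularized distance \cite[Chapter VI]{St} to $\{|x_{N+1}|\geq h(x)\}\subset\real^{N+1}$. Then $\zeta=\tilde h^{-a}\varpi$ satisfies $|\Delta\zeta|\leq Ch^{-2}\zeta$. For $s\in[t,8t]$, \eqref{fast} gives $u^{m-1}\leq Ch^2/s$ where $W>0$. Testing \eqref{kato} with $\zeta$, we obtain
$$
\frac{d}{ds}\int W\zeta\leq\frac Cs\int W\zeta,\qquad\text{hence}\qquad\int W(8t)\zeta\leq C\int W(t)\zeta\leq CJ(t).
$$
Where $W(8t)>0$, \eqref{fast} also gives $h\leq Cd_{64t}/K_0+\eps$. Letting $\eps\to0$, we find $J(8t)\leq CK_0^{-a}J(t)$, with $C$ independent of $K_0$. Choose $K_0$ such that $CK_0^{-a}8^{1/(m-1)}<1$. Iterating from time $8^{-j}$ and letting $j\to\infty$ gives $J(1)=0$. By self-similarity, $W\equiv0$.
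\end{proof}

\section{The test functions. Moderate solutions}\label{sec.test}

In this section, constants may also depend on an annulus $\{1/R_0\leq|x|\leq R_0\}$ containing the supports of the cut-off functions.

\subsection{Energy and duality}

For a dyadic cube $Q\subset\real^N$ of side $r_Q$, let $\psi_Q\in C_c^\infty(3Q)$, with $\one_Q\leq\psi_Q\leq1$, be obtained by translating and dilating a fixed function. Then $|\Delta\psi_Q|\leq Cr_Q^{-2}$ and $|\nabla\psi_Q|^2\leq Cr_Q^{-2}\psi_Q$. For a finite measure $\lambda$ and a family $g=(g_Q)$ of non-negative numbers, set
$$
\E_\rho(\lambda)=\sum r_Q^{N+2}\Big(r_Q^{-N}\int\psi_Q\,d\lambda\Big)^q,\qquad \|g\|^{q'}=\sum r_Q^{N+2}g_Q^{q'},\qquad \eta_g=\sum r_Q^2g_Q\psi_Q,
$$
where the sums run over the cubes with $r_Q\leq\rho$. Let $n_\lambda(r)=\int(r^{-N}\lambda(B(x,r)))^q\,dx$. By covering and Jensen's inequality,
\begin{equation}\label{nr}
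n_\lambda(R)\leq Cn_\lambda(r)\ \text{ for }R\geq r/2,\qquad c\,\E_\rho(\lambda)\leq\int_0^\rho n_\lambda(r)\,r\,dr\leq C\E_\rho(\lambda).
\end{equation}

\begin{lemma}\label{lem.dual}
Let $\lambda$ be a finite measure with compact support.

(a) With the infimum taken over finitely supported families $g$,
$$
\CC_\rho(\lambda):=\inf_g\Big\{\int(1-\eta_g)_+\,d\lambda+\frac{\|g\|^{q'}}{q'}\Big\}=\max_{\lambda'\leq\lambda}\Big\{|\lambda'|-\frac{\E_\rho(\lambda')}{q}\Big\}.
$$
A maximizer satisfies $\E_\rho(\lambda')\leq|\lambda'|$ and $\CC_\rho(\lambda)\leq|\lambda'|$.

(b) We have
$$
\int_0^\infty\!\!\int\min\{P_\lambda,(\rho^2/t)^{1/(m-1)}\}^p\,dx\,dt\leq C\E_\rho(\lambda).
$$
\end{lemma}

\begin{proof}
(a) The quantity $\int h(1-\eta_g)\,d\lambda+\|g\|^{q'}/q'$ is convex in $g$. It is affine and continuous in $h$ on the weak-$*$ compact set $\{0\leq h\leq1\}\subset L^\infty(\lambda)$. The minimax theorem \cite{Fan} gives the identity, with $\lambda'=h\lambda$. Comparing a maximizer $\lambda'$ with $s\lambda'$ as $s\uparrow1$ gives $\E_\rho(\lambda')\leq|\lambda'|$.

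(b) Let $w$ be the minimum in the statement, and let $r=2^{-j}\rho$ with $j\geq1$. If $r<\ell_w(x,t)\leq2r$, then $w\leq(4r^2/t)^{1/(m-1)}$, and $t>cr^2M_r\lambda(x)^{1-m}$ by \eqref{bcp}. The integral of $w(x,\cdot)^p$ over these times is thus at most $Cr^2M_r\lambda(x)^q$. Moreover,
$$
\int(M_r\lambda)^q\,dx\leq C\sum_{i\geq0}2^{-2iq/(m-1)}n_\lambda(2^ir)\leq Cn_\lambda(r).
$$
We sum over $j$ and use \eqref{nr}.
\end{proof}

\subsection{The test functions}

Capacitary test functions go back to Baras and Pierre \cite{BP}, see also \cite{BN}. We give an explicit construction in which each cube has its own time scale. Let $B$ be a ball of radius at least $\rho$, and let $\mathcal D(B,\rho)$ be the set of dyadic cubes with $r_Q\leq\rho$ and $3Q\cap B\neq\emptyset$. Only these cubes matter in $\CC_\rho(\lambda)$ when $\lambda$ is carried by $B$. Given $g$ indexed by $\mathcal D(B,\rho)$ and $h_0>0$, define $h_Q>0$, for $Q\in\mathcal D(B,\rho)$, by
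$$
h_Q^{p-m}=h_0^{p-m}+\sum_{i\geq0}g_Q^{(i)},\qquad g_Q^{(i)}=\sum\{g_{Q'}:\ r_{Q'}=2^ir_Q,\ 3Q'\cap3Q\neq\emptyset\}.
$$
The last sum has at most $C$ terms, and each $Q'$ occurs for at most $C2^{iN}$ cubes $Q$. Hence $\|g^{(i)}\|^{q'}\leq C4^{-i}\|g\|^{q'}$. As $(p-m)q'=q$, it follows that
\begin{equation}\label{hardy}
\sum r_Q^{N+2}h_Q^q\leq C\big(\|g\|^{q'}+\rho^2|B|h_0^q\big).
\end{equation}
We now choose \emph{heights} $H_Q\geq h_Q$, with $H_Q=h_Q$ unless otherwise stated, and set
$$
t_Q=r_Q^2H_Q^{1-m},\qquad \Phi(x,t)=\sum r_Q^2g_Q\psi_Q(x)\Big(1-\frac{t}{t_Q}\Big)_+.
$$
The sum is finite for $t>0$, and it vanishes for $t\geq\rho^2h_0^{1-m}$. Also $\Phi(\cdot,0)=\eta_g$. Say that $Q$ is active at $(x,t)$ if $x\in3Q$ and $t<t_Q$. Let $H(x,t)$ be the largest height of an active cube, or zero if there is none. Considering a smallest active cube, we see that the sum of $g_Q$ over the active cubes is at most $H^{p-m}$. Therefore
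\begin{equation}\label{Phi}
\begin{gathered}
-H^{p-1}\leq\partial_t\Phi\leq0,\qquad|\Delta\Phi|\leq CH^{p-m},\qquad|\nabla\Phi|^2\leq C\Phi H^{p-m},\\
\iint H^p\,dx\,dt\leq3^N\sum r_Q^{N+2}H_Q^q.
\end{gathered}
\end{equation}

Fix $\gamma$ such that $(p-m)(\gamma/2-2)\geq2m$ and $b(\gamma/2-1)\geq m/(m-1)$. For $0\leq W\leq u$, let
\begin{equation}\label{Psi}
\Psi(u,W):=\min\{W,W^2u^{-p-2}\}\leq\frac{4W}{(1+u)^2}\min\{1,u^{1-p}\},
\end{equation}
with $\Psi(0,0)=0$. This function is non-decreasing in $W$ and bounded by one.

\begin{lemma}\label{lem.test}
Let $u,v$ solve \eqref{eq1} on some time interval, let $k\geq1$ and $W=(u-T_kv)_+$. Let $\psi\in C_c^\infty(\real^N\setminus\{0\})$ with $0\leq\psi\leq1$, and let $\xi=(1-j\Phi)_+$ with $j\in\{1,2,4\}$. Then $J(t)=\int W\xi^\gamma\psi^\gamma\,dx$ satisfies
\begin{equation}\label{testa}
J'\leq C\int H^p\,dx+C_\psi.
\end{equation}
If $k>1$, then also, with $C_k$ non-increasing in $k$,
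\begin{equation}\label{testb}
J'\leq C_k\int_{\{H>0\}}H^p\,\Psi\Big(\frac uH,\frac WH\Big)dx+C\int(|\nabla\psi|^2+|\Delta\psi|)u^{m-1}W\xi^\gamma\psi^{\gamma-2}\,dx.
\end{equation}
\end{lemma}

\begin{proof}
Put $X=W(H^{p-1}+H^{p-m}u^{m-1})$. By \eqref{kato} and \eqref{Phi},
$$
J'\leq\int\psi^\gamma\big[C\xi^{\gamma-2}X-c\xi^\gamma Y\big]+\int\xi^\gamma\big[C(|\nabla\psi|^2+|\Delta\psi|)u^{m-1}W\psi^{\gamma-2}-c\psi^\gamma Y\big].
$$
The second bracket is positive only where $\psi^2u^{p-m}\leq C_\psi$. There it is at most $C_\psi u^m\psi^{\gamma-2}\leq C_\psi$. The first bracket is positive only where $\xi^2\leq CX/Y$, so it is at most
$$
E:=CX\min\{1,X/Y\}^{\gamma/2-1}.
$$
By homogeneity, it suffices to estimate $E$ when $H=1$. If $u\leq1$, then $X\leq2W\leq2$. If $u\geq1$, then $X\leq2u^{m-1}W$ and $X/Y\leq2u^{m-p}$. In both cases $E\leq C$, which proves \eqref{testa}. If $k>1$, we also have $Y\geq(1-k^{m-p})u^p$ where $W>0$. For $u\leq1$ this gives $E\leq C_kW\min\{1,Wu^{-p}\}\leq C_k\Psi(u,W)$. For $u\geq1$ it gives
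$$
E\leq C_kW^2u^{2m-2-p}u^{-(p-m)(\gamma/2-2)}\leq C_kW^2u^{-p-2}=C_k\Psi(u,W).
$$
This proves \eqref{testb}.
\end{proof}

\subsection{Moderate solutions}

Let $\F$ be the set of finite measures with compact support in $\real^N\setminus\{0\}$, and let $\F_e=\{\lambda\in\F:\E_1(\lambda)<\infty\}$. A solution $w$ of \eqref{eq1} is called \emph{moderate} if $w\leq P_\lambda$ for some $\lambda\in\F$.

\begin{lemma}\label{lem.mod}
(a) A moderate solution has an initial trace $\lambda\in\F$ and is determined by it. We denote it by $w_\lambda$. Moreover, $\|(w_\lambda-w_{\lambda'})_+(t)\|_1\leq|(\lambda-\lambda')_+|$.

(b) The solution $w_\lambda$ exists for every $\lambda\in\F_e$. If $\lambda_j\rightharpoonup\lambda$ with supports in a fixed compact subset of $\real^N\setminus\{0\}$, and if $\sup_j\E_\rho(\lambda_j)\to0$ as $\rho\to0$, then $w_{\lambda_j}\to w_\lambda$.

(c) If $w_\lambda$ exists, then $\lambda$ is the limit of an increasing sequence in $\F_e$.

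(d) If $w_\lambda$ and $w_{\lambda'}$ lie below a solution $u$, there is a moderate solution between $\max\{w_\lambda,w_{\lambda'}\}$ and $u$.

(e) Let $u$ be a solution and $\tau_j\to0$. Let $0\leq\phi_j\leq u(\tau_j)$ be bounded in $L^1$ and supported in a fixed compact subset of $\real^N\setminus\{0\}$. Then a subsequence of the solutions $z_j$ with $z_j(\tau_j)=\phi_j$ converges locally uniformly to a moderate solution below $u$.
\end{lemma}

\begin{proof}
All the families of solutions below are locally compact, by Lemma \ref{lem.univ} and (K1).

(a) Let $w\leq P_{\lambda_0}$. Then $\iint|x|^\sigma w^p\leq|\lambda_0|$, and $w^m$ is integrable up to $t=0$ by \eqref{smooth}. The equation shows that $w(t)$ has a weak limit $\lambda\leq\lambda_0$ as $t\to0$. Letting $\tau\to0$ in $w(t)\leq P_{w(\tau)}(t-\tau)$ gives $w\leq P_\lambda$. Thus $\|P_\lambda(t)-w(t)\|_1=|\lambda|-\int w(t)\to0$. Since $\|(P_\lambda-P_{\lambda'})_+\|_1\leq\|P_{\max\{\lambda,\lambda'\}}-P_{\lambda'}\|_1=|(\lambda-\lambda')_+|$, the $L^1$ contraction concludes the proof.

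(b) The solutions equal to $P_\lambda(\tau)$ at time $\tau$ lie below $P_\lambda$. By \eqref{smooth} and Lemma \ref{lem.dual}(b), any limit $w$ of them as $\tau\to0$ satisfies, for small $t$,
$$
w\leq P_\lambda,\qquad|\lambda|-\int w(t)\leq\int_0^t\!\!\int|x|^\sigma P_\lambda^p\leq C\E_{\rho(t)}(\lambda).
$$
Here $C$ depends only on bounds for the mass and the support of $\lambda$. Hence the trace of $w$ is $\lambda$. The same two inequalities for $w_{\lambda_j}$ show that every limit of this sequence is moderate and has trace $\lambda$.

(c) The class $\F_e$ is stable under sums and maxima. Take an increasing sequence $\lambda_j\leq\lambda$ in $\F_e$ whose limit $\lambda'$ has maximal mass. Then $\lambda-\lambda'$ dominates no non-zero element of $\F_e$, so $\CC_\rho(\lambda-\lambda')=0$ for all $\rho$ by Lemma \ref{lem.dual}(a). Apply \eqref{testa} to $w_\lambda-w_{\lambda_j}$ on $(0,\rho^2)$, with $\psi=1$ near the support of $\lambda$, $h_0=1$, $\xi=(1-\Phi)_+$ and $g$ finitely supported. Taking the infimum over $g$ and using \eqref{hardy}, we get
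$$
\int(w_\lambda-w_{\lambda_j})(\rho^2)\,\psi^\gamma\leq|\lambda'-\lambda_j|+C_\psi\rho^2.
$$
Letting $\rho\to0$ and $j\to\infty$ gives $\lambda=\lambda'$.

(d) The solution equal to $\max\{w_\lambda,w_{\lambda'}\}$ at time $\tau$ stays between this maximum and $\min\{u,P_{\lambda+\lambda'}\}$. Let $\tau\to0$.

(e) This follows from $z_j(t)\leq\min\{u(t),P_{\phi_j}(t-\tau_j)\}$ and (K2).
\end{proof}

For a solution $u$, we denote by $\uu$ the supremum of the moderate solutions below $u$. By (d), it is the limit of an increasing sequence of them, and hence a solution. If $u$ is self-similar, so is $\uu$, since \eqref{scal} preserves the class of moderate solutions.

\section{Comparison}\label{sec.comp}

This section is devoted to the following result, on which the classification rests.

\begin{proposition}\label{prop.comp}
Let $u,v$ be self-similar solutions with $v\not\equiv0$ and $\uu\leq v$. Then $u\leq v$.
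\end{proposition}

We need two lemmas, in which $u$ is a self-similar solution. The first one produces a test function which cuts off the set where $u$ and $\uu$ differ initially, at a cost controlled by the mass of $\uu$.

\begin{lemma}\label{lem.cut}
There is $c_1>0$ with the following property. Let $B$ be a ball of radius $R$ with $5B\subset\{1/2<|x|<2\}$, let $\rho\leq R/(2N)$, and assume that
\begin{equation}\label{hyp}
\ell\leq\rho\ \text{ in }4B\times(0,t_0],\qquad\int_0^{t_0}\sup_{4B}u(t)^{m-1}\,dt\leq c_1R^2.
\end{equation}
Then there is $g$, indexed by $\mathcal D(3B,\rho)$, such that $\|g\|^{q'}\leq C\int_{4B}\uu(t_0)$ and
\begin{equation}\label{cut}
\lim_{t\to0}\int_{B\cap\{\Phi(t)<1/4\}}(u-\uu)(t)\,dx=0
\end{equation}
for all $h_0>0$, $\Lambda\geq1$ and all heights satisfying $h_Q\leq H_Q\leq\Lambda h_Q$.
\end{lemma}

\begin{proof}
Let $\lambda_\tau$ be a maximizer for $\CC_\rho(u(\tau)\one_{3B})$, and let $z_\tau$ be the solution with $z_\tau(\tau)=\eps\lambda_\tau$, where $\eps\in(0,1)$. Then $z_\tau(t)\leq\min\{u(t),P_{\eps\lambda_\tau}(t-\tau)\}$. We test its equation with a cut-off function between $\one_{3B}$ and $\one_{4B}$. By \eqref{hyp} and Lemma \ref{lem.dual},
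$$
\int_{4B}z_\tau(t_0)\geq(1-Cc_1)\eps|\lambda_\tau|-C\eps^q\E_\rho(\lambda_\tau)\geq\frac\eps2|\lambda_\tau|,
$$
once $c_1$ and $\eps$ are fixed small enough. As $z_\tau\leq u$, the masses $|\lambda_\tau|$ are bounded. By Lemma \ref{lem.mod}(e), along a sequence $\tau\to0$ there are finitely supported families $g^\tau$ such that
\begin{equation}\label{gtau}
\int_{3B}u(\tau)(1-\eta_{g^\tau})_++\|g^\tau\|^{q'}\leq C\int_{4B}\uu(t_0)+o(1).
\end{equation}
Passing to a subsequence, $g_Q^\tau\to g_Q$ for each $Q$. The bound on $\|g\|$ follows from Fatou's lemma.

Since $\Phi$ decreases when the heights increase, it suffices to prove \eqref{cut} for $H_Q=\Lambda h_Q$. Let $\Phi^\tau$ be built in the same way from $g^\tau$. For each $t>0$ only a fixed finite set of cubes contributes, so $\Phi^\tau(t)\to\Phi(t)$. Apply \eqref{testa} to $u(\cdot,\tau+\cdot)$, with $v=0$ and $\one_{2B}\leq\psi\leq\one_{3B}$. In view of \eqref{gtau}, \eqref{hardy} and \eqref{Phi}, we obtain in the limit
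$$
\sup_{0<t<1}\int_{2B}u(t)(1-\Phi(t))_+^\gamma<\infty.
$$
Thus the functions $\phi_\tau=u(\tau)\one_{2B\cap\{\Phi(\tau)<1/2\}}$ are bounded in $L^1$. Let $\tilde z_\tau$ be the solution equal to $\phi_\tau$ at time $\tau$. Apply \eqref{testa} to $u-\tilde z_\tau$ on $(\tau,t)$, with $\xi=(1-2\Phi)_+$ and $\one_B\leq\psi\leq\one_{2B}$, and note that $J(\tau)=0$. Letting $\tau\to0$ and using Lemma \ref{lem.mod}(e), we get
$$
\int_B(u-\uu)(t)(1-2\Phi(t))_+^\gamma\leq C\int_0^t\!\!\int H^p+C_\psi t.
$$
The right-hand side tends to zero with $t$, which proves \eqref{cut}.
\end{proof}

The second lemma exploits the freedom left in the heights. Set
$$
D_\eps=u-T_{1/(1+\eps)}u,\qquad 0<\eps\leq1,
$$
so that $0\leq D_\eps\leq u$ by Lemma \ref{lem.spread}.

\begin{lemma}\label{lem.height}
For every $\delta>0$ there are $\Lambda>1$ and $\eps_0>0$ with the following property. For every cube $Q$ of side $r\leq1$ with $4Q\subset\{1/2<|x|<2\}$ and every $h>0$, one of the two numbers $H\in\{h,\Lambda h\}$ satisfies
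$$
\int_0^{r^2H^{1-m}}\!\!\int_{3Q}H^p\,\Psi\Big(\frac uH,\frac{D_\eps}H\Big)dx\,dt\leq\delta\eps\,r^{N+2}h^q,\qquad0<\eps\leq\eps_0.
$$
\end{lemma}

\begin{proof}
Write $Q=x_Q+rQ_0$, with $Q_0$ the unit cube. Set $\bar u(z,s)=H^{-1}u(x_Q+rz,r^2H^{1-m}s)$ and $\bar D=\bar u-T_{1/(1+\eps)}\bar u$. Then $\ell_{\bar u}=\ell/r$ at corresponding points, and the integral equals $r^{N+2}H^q\Gamma$, where
$$
\Gamma=\int_0^1\!\!\int_{3Q_0}\Psi(\bar u,\bar D)\,dz\,ds.
$$
Let $F$ be bounded, concave and non-decreasing, with $F(0)=0$. By concavity,
$$
\bar DF'(\bar u)\leq F(\bar u(z,s))-(1+\eps)^{-1}F\big(\bar u(z,(1+\eps)^{1-m}s)\big).
$$
Integrating and changing variables in the last term, we find
\begin{equation}\label{bv}
\int_0^{s_1}\bar DF'(\bar u)\,ds\leq C\eps s_1\sup F,\qquad s_1>0.
\end{equation}

\noindent\textbf{Case 1: $\ell(x,2r^2(\Lambda h)^{1-m})>r$ for some $x\in4Q$.} We take $H=h$. Given $\kappa\in(0,1)$, \eqref{spread} shows that $\bar u\geq1/\kappa$ in $3Q_0\times[\kappa,1]$ if $\Lambda$ is large in terms of $\kappa$. By \eqref{Psi} and \eqref{bv} with $F(u)=u/(1+u)$, we get $\Gamma\leq C\eps(\kappa+\kappa^{p-1})$. We fix $\kappa$, and then $\Lambda$, so that $\Gamma\leq\delta\eps$.

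\smallskip

\noindent\textbf{Case 2: there is no such $x$.} We take $H=\Lambda h$. Then $\ell_{\bar u}\leq1$ in $4Q_0\times(0,2]$. Let $\kappa\in(0,1)$ be a new parameter. By \eqref{bv} with $F(u)=u/(1+u)$ and with $F(u)=\min\{u,\kappa\}$, the sets $\{s<\kappa\}$ and $\{\bar u<\kappa\}$ contribute at most $C\eps\kappa$ to $\Gamma$.

We have $\partial_s\bar u=\Delta\bar u^m-\bar a\bar u^p$, where $\bar a$ is a multiple of $|x_Q+rz|^\sigma$, and $s\bar a\bar u^{p-1}\leq C$ by Lemma \ref{lem.univ}. By equicontinuity, each remaining point has a neighborhood, of size depending only on $\kappa$, in which $\bar u\geq\kappa/2$. There $\bar a$ and $\nabla\bar a$ are bounded in terms of $\kappa$, and interior estimates for uniformly parabolic equations give $|\partial_s\bar u|\leq C(\kappa)$. Hence $\bar D\leq C(\kappa)\eps$ and $\Psi\leq C(\kappa)\eps^2$ at the remaining points, if $\eps$ is small in terms of $\kappa$. Thus $\Gamma\leq C\eps\kappa+C(\kappa)\eps^2$. We choose $\kappa$, and then $\eps_0$, so that $\Gamma\leq\delta\eps\Lambda^{-q}$.
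\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.comp}]
Define the optimal sliding parameter
$$
k_0=\inf\{k\geq1:\ u\leq T_kv\}\in[1,\infty],
$$
and assume for contradiction that $k_0>1$. If $k_0<\infty$, then $u\leq T_{k_0}v$. Take $1<k_n\uparrow k_0$ with $k_n<k_0$. By Lemma \ref{lem.slow}, there are slow points $(x_n,t_n)$ at which $u>T_{k_n}v$. Let $\ell_n=\ell(x_n,t_n)$.

\medskip

\noindent\textbf{Step 1: interior contact.} Suppose that $|x_n|/\ell_n$ is bounded along a subsequence. By \eqref{scal} we may take $t_n=1$. As $\ell(\cdot,1)$ is bounded, we may assume that $x_n\to x_0$. Then $u(x_0,1)>0$; when $x_0=0$, this follows from Lemma \ref{lem.spread}. The same lemma gives $v(0,1)>0$, so
$$
T_kv(x,1)=k^{2\beta}v(k^{-\beta(m-1)}x,1)\to\infty\qquad\text{as }k\to\infty,
$$
locally uniformly. Hence $k_0<\infty$, and the supersolution $T_{k_0}v$ touches $u$ from above at $(x_0,1)$. By the strong maximum principle, they coincide in a backward neighborhood of this point. This is impossible, since their equations have different absorption coefficients.

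\medskip

\noindent\textbf{Step 2: blow-up.} By Step 1 and \eqref{scal}, we may assume that $|x_n|=1$ and $\ell_n\to0$. Set $A_n=u(x_n,t_n)$ and
$$
u_n(z,s)=A_n^{-1}u(x_n+\ell_nz,t_ns),\qquad v_n(z,s)=A_n^{-1}v(x_n+\ell_nz,t_ns).
$$
These functions solve \eqref{eq1} with the weight $a_n|x_n+\ell_nz|^\sigma$, where $a_n=t_nA_n^{p-1}=\ell_n^2A_n^{p-m}\leq C$. We may assume that $a_n\to a\geq0$. Since $(x_n,t_n)$ is slow, \eqref{spread} gives
\begin{equation}\label{un}
u_n(0,1)=1,\qquad u_n(z,s)^{m-1}\leq Cs^{2b-1}(1+|z|)^2\quad\text{for }s\leq2.
\end{equation}
Also $\ell_{v_n}(0,k_n^{m-1})<1$. By \eqref{spread}, $v_n$ is locally bounded for $0<s<k_0^{m-1}$, and it tends to zero if $k_0=\infty$. Along a subsequence, $u_n\to U$ for $0<s<2$ and $v_n\to V$ for $0<s<k_0^{m-1}$, locally uniformly. Both limits solve $\partial_sw=\Delta w^m-aw^p$, and
\begin{equation}\label{UV}
U(0,1)=1,\qquad\ell_V(0,s)\leq1\quad\text{for }s<k_0^{m-1}.
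\end{equation}

\noindent\textbf{Step 3: the initial traces of the limits.} If $k_0=\infty$, let $k=2$ and $\Theta=1$. If $k_0<\infty$, fix $\delta>0$, take $\eps\leq\eps_0(\delta)$ so small that $k:=k_0/(1+\eps)\geq\sqrt{k_0}$, and let $\Theta=\delta\eps$. For a ball $B$, let $\psi_B$ be the translate and dilate of a fixed cut-off function, with $\one_{B/2}\leq\psi_B\leq\one_B$. We claim that, for $0<s<1$,
\begin{equation}\label{key}
\int(U-T_kV)_+(s)\,\psi_B^\gamma\leq e^{C_Bs^b}\Big[C\Theta\limsup_{s_0\to0}\int_{4B}\min\{U,V\}(s_0)+C_Bs\Big],
\end{equation}
where $C$ may depend on $k_0$, but not on $B$, $\delta$ or $\eps$.

Let $\rho$ be small, and let $s_0$ be small in terms of $\rho$ and $B$. By \eqref{un}, for large $n$ Lemma \ref{lem.cut} applies to the ball $x_n+\ell_nB$, the scale $\rho\ell_n$ and the time $s_0t_n$. We take the family $g$ that it provides, and $h_0=A_n$. Since $\uu\leq\min\{u,v\}$ and $\ell_n^2A_n^q=a_nA_n$, \eqref{hardy} gives
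\begin{equation}\label{cost}
\sum r_Q^{N+2}h_Q^q\leq CA_n\ell_n^N\Big(\int_{4B}\min\{u_n,v_n\}(s_0)+\rho^2|B|\Big).
\end{equation}
Let $W=(u-T_kv)_+$. If $k_0=\infty$, we take $H_Q=h_Q$ and use $\Psi\leq1$. If $k_0<\infty$, then $T_kv\geq T_{1/(1+\eps)}u$, so $W\leq D_\eps$; in this case we take $H_Q\in\{h_Q,\Lambda h_Q\}$ from Lemma \ref{lem.height}. Wherever $H>0$, it equals the height of some active cube. Thus, in both cases,
\begin{equation}\label{gain}
\iint_{\{H>0\}}H^p\,\Psi\Big(\frac uH,\frac WH\Big)\leq C\Theta\sum r_Q^{N+2}h_Q^q.
\end{equation}

We now use \eqref{testb} with $\xi=(1-4\Phi)_+$ and $\psi(x)=\psi_B((x-x_n)/\ell_n)$. As $T_kv\geq v\geq\uu$, \eqref{cut} gives $J(0+)=0$. Moreover, $\xi=1$ for $t\geq\rho^2t_n$. Pass to the variables $(z,s)$ and write $W_n=(u_n-T_kv_n)_+$. Distinguishing whether $\psi_B^2\geq s^b$ or not, we deduce from \eqref{un} and the choice of $\gamma$ that
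$$
u_n^{m-1}W_n\psi_B^{\gamma-2}\leq C_Bs^{b-1}W_n\psi_B^\gamma+C_B.
$$
Gronwall's lemma, \eqref{cost} and \eqref{gain} then yield, for $\rho^2\leq s<1$,
$$
\int W_n(s)\psi_B^\gamma\leq e^{C_Bs^b}\Big[C\Theta\Big(\int_{4B}\min\{u_n,v_n\}(s_0)+\rho^2|B|\Big)+C_Bs\Big].
$$
Letting $n\to\infty$, $s_0\to0$ and $\rho\to0$, in this order, proves \eqref{key}.

\medskip

\noindent\textbf{Step 4: conclusion.} We distinguish three cases.

\smallskip

\noindent\emph{Case 1: $k_0=\infty$.} Here $V\equiv0$, and \eqref{key} shows that $U(s)\to0$ in $L^1_{\rm loc}$ as $s\to0$. If $a=0$, then $U\equiv0$ by (K3). If $a>0$, let $\phi$ be given by \eqref{ko} in $B(0,R)$. The function $(U-\phi)_+$ vanishes near the boundary of this ball, so its integral is non-increasing by Kato's inequality, and hence is zero. Letting $R\to\infty$ gives again $U\equiv0$. This contradicts \eqref{UV}.

\smallskip

\noindent\emph{Case 2: $k_0<\infty$ and $a=0$.} Now $U$ and $V$ solve the PME. Letting $s\to0$ in \eqref{key}, we get
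$$
\int\psi_B^\gamma\,d(\mu_U-k\mu_V)\leq C\delta\eps\,\mu_U(5B)
$$
for every ball $B$. Divide by $|B|$, integrate with respect to the center against a non-negative test function, and let the radius tend to zero. This gives $k\mu_V\geq(1-C\delta\eps)\mu_U$. We choose $\delta$ with $C\delta\leq1/4$. Then
$$
k_0\mu_V\geq(1+\eps)(1-\eps/4)\mu_U\geq k_1\mu_U,\qquad k_1=1+\eps/2,
$$
and we may take $\eps$ so small that $k_1^{m-1}<2$. By (K3), $T_{k_0}V\geq T_{k_1}U$ for $s<1$. Letting $s\to1$ and using \eqref{UV}, we find $\ell_U(0,k_1^{m-1})\leq1=\ell_U(0,1)$. But $s^{\kappa_0-1}\ell_U(0,s)^2$ is non-decreasing by \eqref{ab}, and $\kappa_0<1$. This is a contradiction.

\smallskip

\noindent\emph{Case 3: $k_0<\infty$ and $a>0$.} The function $U$ is positive and smooth on a small cylinder $\overline{B(0,r)}\times[1-r^2,1]$, where $T_{k_n}v_n\geq T_{k_n/k_0}u_n\to U$ uniformly. The absorption coefficient in the equation for $T_{k_n}v_n$ tends to $k_0^{m-p}a<a$. Hence, for small fixed $\kappa>0$ and large $n$, the function
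$$
U+\kappa\big(r^2/2-|z|^2-(1-s)\big)
$$
is a subsolution of that equation, and it lies below $T_{k_n}v_n$ on the parabolic boundary. Comparison gives $T_{k_n}v_n(0,1)>1$, contrary to the choice of $(x_n,t_n)$.

\smallskip

We conclude that $k_0=1$, that is, $u\leq v$.
\end{proof}

\section{Proofs of the main results}\label{sec.thm}

For a measure $\mu$ on $\Sp$, let $\widehat\mu=r^{N-1-\theta}\,dr\,d\mu(\omega)$, where $x=r\omega$. This measure is invariant under the action of \eqref{scal} on initial traces. For $\lambda\in\F$, let $\lambda^\sharp$ be its image under $x\mapsto x/|x|$. With constants depending on an annulus containing the support of $\lambda$, we have
\begin{equation}\label{proj}
\|I\lambda^\sharp\|_q^q\leq C\E_1(\lambda),\qquad\E_\rho(\lambda)\leq C\int_0^{C\rho}\!\!\int_\Sp(I\mu)^q\,r\,d\omega\,dr\quad\text{if }\lambda\leq\widehat\mu\text{ and }C\rho\leq1.
\end{equation}
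Indeed, $r\lambda^\sharp(B(\omega,r))\leq C\int_{1/C}^C\lambda(B(s\omega,Cr))\,ds$ for small $r$, and $\lambda(B(x,r))\leq Cr\mu(B(x/|x|,Cr))$ in the second case. It remains to use Jensen's inequality and \eqref{nr}.

We recall two elementary facts on the capacity. By H\"older's inequality,
\begin{equation}\label{cap}
\mu(G)\leq\capa(G)^{1/q'}\|I\mu\|_q
\end{equation}
for $\mu$ of finite energy. Next, for $g\in L^{q'}(\Sigma)$, the function $I^*g$ is defined outside a set of zero capacity, and the sets $\{I^*g>s\}$ and $\{I^*g<s\}$ are quasi-open (compare \cite[Section 6.1]{AH}). To see this, take bounded $g_i$ with $\|g-g_i\|_{q'}\leq4^{-i}$. The continuous functions $I^*g_i$ converge uniformly to $I^*g$ outside the open sets $\bigcup_{i\geq j}\{I^*|g-g_i|>2^{-i}\}$, whose capacities tend to zero.

\subsection{Proof of Theorem \ref{th.gen}: existence and behavior at infinity}

Let $\nu\in\mathcal M$, and let $\nu_j\uparrow\nu$ have finite energy. By \eqref{proj}, the restriction $\lambda_j$ of $\widehat\nu_j$ to $\{1/j\leq|x|\leq j\}$ belongs to $\F_e$. By Lemmas \ref{lem.mod} and \ref{lem.univ}, the solutions $w_{\lambda_j}$ increase to a solution $u_\nu$. Each rescaling \eqref{scal} of $w_{\lambda_j}$ lies below $w_{\lambda_i}$ for $i$ large, so $u_\nu$ is self-similar. We set $f_\nu=u_\nu(\cdot,1)$. The next subsection applies to arbitrary approximating sequences, and thus shows that $f_\nu$ does not depend on the choice of $(\nu_j)$.

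For $0\leq\phi\in C_c(\real^N\setminus\{0\})$, the inequalities $u_\nu\geq w_{\lambda_j}$ give $\liminf_{t\to0}\int u_\nu(t)\phi\geq\int\phi\,d\widehat\nu$. On the other hand, \eqref{testa} without the function $\Phi$ (that is, with $\xi=1$ and $H=0$), applied to $w_{\lambda_j}$, gives
$$
\int u_\nu(t)\psi^\gamma\leq\int\psi^\gamma\,d\widehat\nu+C_\psi t.
$$
Thus $\int u_\nu(t)\phi\to\int\phi\,d\widehat\nu$ for $\phi(r\omega)=\chi(r)\varphi(\omega)$, with $0\leq\chi\in C_c(0,\infty)$ and $\varphi$ as in part (c). Now $u_\nu(x,t)=R^\theta f_\nu(Rx)$ with $R=t^{-\beta}$, and $r\mapsto r^{-2/(m-1)}f_\nu(r\omega)$ is non-increasing by Lemma \ref{lem.spread}. Letting $\chi$ concentrate at $r=1$ from the left and from the right proves part (c).

\subsection{Proof of Theorem \ref{th.gen}: ordering}

Let $\nu_j,\lambda_j$ and $\nu'_i,\lambda'_i$ be the sequences used for $\nu$ and $\nu'$.

Assume first that $\nu\leq\nu'$ on quasi-open sets, and fix $j$. We claim that $I\nu_j$ belongs to the closure in $L^q(\Sigma)$ of the convex set $\{I\mu:\mu\leq\nu_i'\text{ for some }i\}$. Otherwise, the Hahn--Banach theorem gives $g\in L^{q'}(\Sigma)$ such that
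$$
\int I^*g\,d\nu_j>\int(I^*g)_+\,d\nu'=\int_0^\infty\nu'(\{I^*g>s\})\,ds\geq\int(I^*g)_+\,d\nu,
$$
which is absurd. So there are measures $\mu_n$, each below some $\nu_i'$, with $I\mu_n\to I\nu_j$ in $L^q(\Sigma)$. Their masses are bounded and $I$ is injective, so $\mu_n\rightharpoonup\nu_j$. The moderate solutions whose traces are the restrictions of $\widehat\mu_n$ to $\{1/j\leq|x|\leq j\}$ lie below $u_{\nu'}$. By \eqref{proj} and Lemma \ref{lem.mod}(b), they converge to $w_{\lambda_j}$. Hence $u_\nu\leq u_{\nu'}$.

Assume now that $u_\nu\leq u_{\nu'}$. Let $O$ be quasi-open, $F\subset O$ compact and $j\geq2$. It suffices to show that $\nu_j(F)\leq\nu'(O)$. Given $\eps\in(0,1)$, take $G$ open such that $\capa(G)<\eps$ and $O\cup G$ is open. Let $\psi(r\omega)=\chi(r)\varphi(\omega)$, where $\varphi$ is smooth, $\one_F\leq\varphi\leq\one_{O\cup G}$, and $\chi\not\equiv0$ is a fixed cut-off function supported in $(1,2)$. Put $c_\chi=\int\chi^\gamma r^{N-1-\theta}\,dr$.

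Let $\tilde\lambda_i$ be the restriction of $\lambda_i'$ to $\{r\omega:1<r<2,\ \omega\in G\}$. By \eqref{cap} and \eqref{proj}, every $\lambda\leq\tilde\lambda_i$ satisfies $|\lambda|\leq C\eps^{1/q'}\E_1(\lambda)^{1/q}$. Lemma \ref{lem.dual}(a) then gives a finitely supported $g^i$ with
$$
\int(1-\eta_{g^i})_+\,d\tilde\lambda_i+\|g^i\|^{q'}\leq C\eps.
$$
Let $\Phi_i$ and $H_i$ be built from $g^i$ on $\mathcal D(B(0,2),1)$, with $h_0^q=\eps$. Then $\iint H_i^p\leq C\eps$, and \eqref{testa} gives
$$
\int w_{\lambda_i'}(t)(1-\Phi_i(t))_+^\gamma\psi^\gamma\leq c_\chi\nu'(O)+C\eps+C_\psi t.
$$
By \eqref{Phi}, H\"older's inequality and Lemma \ref{lem.dual}(b), we also have, for $t\leq1$,
$$
\int P_{\lambda_j}(t)\Phi_i(t)\leq\int\eta_{g^i}\,d\lambda_j+C\int_0^t\!\!\int P_{\lambda_j}^mH_i^{p-m}\leq C_j\eps^{(p-m)/p}.
$$
As $i\to\infty$, $w_{\lambda_i'}(t)$ converges locally uniformly to $u_{\nu'}(t)\geq w_{\lambda_j}(t)$. Since $(1-\Phi_i)_+^\gamma\geq1-\gamma\Phi_i$, we deduce that
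$$
\int w_{\lambda_j}(t)\psi^\gamma\leq c_\chi\nu'(O)+C_j\eps^{(p-m)/p}+C_\psi t.
$$
Letting $t\to0$ and then $\eps\to0$ gives $\nu_j(F)\leq\nu'(O)$. Part (b) is proved.

\subsection{Proof of Theorem \ref{th.gen}: there are no other profiles}

Let $u$ be a self-similar solution. We first show that $\uu=u_\nu$ for some $\nu\in\mathcal M$. Let
$$
\mathcal K=\{\lambda\in\F_e:\ w_\lambda\leq u\}.
$$
By Lemma \ref{lem.mod}(a) and (c), $\uu=\sup_{\mathcal K}w_\lambda$. By parts (a) and (d) of that lemma, $\mathcal K$ is stable under maxima and under passing to smaller measures, so it is convex. It is also invariant under \eqref{scal}.

For $\lambda\in\mathcal K$ and $\eps\leq1$, let $\lambda^\eps$ be the average of the rescalings of $\lambda$ over $R\in[1,1+\eps]$. By \eqref{nr}, all averages of these rescalings satisfy $\E_\rho\leq C\E_\rho(\lambda)$. Lemma \ref{lem.mod}(b), applied first to Riemann sums and then as $\eps\to0$, shows that $\lambda^\eps\in\mathcal K$ and $w_{\lambda^\eps}\to w_\lambda$. Averaging spreads each point mass along its ray with bounded density, so $\lambda^\eps\leq C_{\eps,\lambda}\widehat{\lambda^\sharp}$. Moreover, $\lambda^\sharp$ has finite energy by \eqref{proj}.

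By Lindel\"of's property, $\uu$ is therefore the supremum of $w_\lambda$ over a countable subfamily of $\mathcal K$ whose members are dominated by measures $\widehat\mu_j$, with $\mu_j$ of finite energy. Choose $c_j>0$ so that $\mu=\sum c_j\mu_j$ has finite energy. Enlarge the family so that it is stable under finite maxima and under rescalings with rational $R$. Its members have densities with respect to $\widehat\mu$. The supremum $h$ of these densities is invariant under rational dilations, so $h=h(\omega)$ almost everywhere with respect to $\widehat\mu$. Set $\nu=h\mu$ and $\nu_j=\min\{h,j\}\mu$. Both $\uu$ and $u_\nu$ are increasing limits of moderate solutions whose traces have densities increasing to $h$. By Lemma \ref{lem.mod}(a) and dominated convergence, $\uu=u_\nu$.

If $\uu\not\equiv0$, Proposition \ref{prop.comp} with $v=\uu$ gives $u=u_\nu$. Suppose now that $\uu\equiv0$ and $u\not\equiv0$. The same proposition shows that $u$ lies below every non-zero self-similar solution, so there is at most one such $u$. If $p\geq p_F(\sigma)$, there is none: we have $u(0,1)>0$, while non-zero radial profiles take arbitrarily small values at the origin \cite[Theorem 1.3]{IM25}. If $p<p_F(\sigma)$, let $u_*$ be the solution with profile $f_*$ \cite[Theorem 1.2(a)]{IM25}. Its support shrinks to the origin as $t\to0$, so every moderate solution below it has zero trace, and $\underline{u_*}\equiv0$. Thus $u=u_*$. Finally, $u_*$ is not of the form $u_\nu$, because $\underline{u_\nu}=u_\nu$. This proves part (a). \qed

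\subsection{Proof of Theorems \ref{th.trace} and \ref{th.sym}}

\begin{proof}[Proof of Theorem \ref{th.trace}]
By Theorem \ref{th.gen}(c), the trace of $f_\nu$ consists of the set $S$ where $\nu$ is not locally finite and of the restriction of $\nu$ to $\Sp\setminus S$. The trace of $f_*$ is $(\emptyset,0)$. For a Dirac mass, $\|I\delta_\omega\|_q^q$ is comparable to $\int_0^1r^{1-(N-1)(p-m)}\,dr$.

(a) Here this integral is finite. By Minkowski's inequality, every finite measure has finite energy. By \eqref{cap}, the capacities of non-empty sets are bounded away from zero, so quasi-open sets are open. Given $(S,\mu)$, add to $\mu$ an infinite mass at each point of a countable dense subset of $S$. This defines $\nu\in\mathcal M$ such that $f_\nu$ has trace $(S,\mu)$. For any $\nu$ with this property and any open $O$, we have $\nu(O)=\infty$ if $O$ meets $S$, and $\nu(O)=\mu(O)$ otherwise. Uniqueness follows from Theorem \ref{th.gen}(a) and (b).

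(b) Here the integral diverges, so measures in $\mathcal M$ have no atoms. By duality, for each $\omega$ there is $0\leq g\in L^{q'}(\Sigma)$ with $I^*g(\omega)=\infty$. Summing small multiples of such functions, we find $0\leq g\in L^{q'}(\Sigma)$ such that $I^*g=\infty$ on a dense set. Since $d\omega$ has finite energy, $I^*g<\infty$ almost everywhere. The sets $G_j=\{I^*g>j\}$ are open and dense, so the measures $\nu^j=\infty\cdot\one_{G_j}\,d\omega$ all give $S=\Sp$. For fixed $i$ and all large $j$, the quasi-open set $\{I^*g<j\}$ has infinite $\nu^i$-measure and zero $\nu^j$-measure. By Theorem \ref{th.gen}(b), infinitely many of the profiles $f_{\nu^j}$ are distinct.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.sym}]
(a) If $f=f_\nu$, then Theorem \ref{th.gen}(c) with $\varphi=1$ gives $\nu=0$, which is excluded. So $f$ is the exceptional profile $f_*$.

(b) By Theorem \ref{th.gen}(a) and (c), $f=f_\nu$ with $\nu=K\,d\omega$. The same is true for every rotation of $f$, so $f$ is radial.

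(c) The corresponding solution $u$ tends to infinity as $t\to0$, locally uniformly in $\real^N\setminus\{0\}$. If $\lambda\in\F$ has a bounded density, comparison gives $w_\lambda(t)\leq u(t+\tau)$ for small $\tau$, and thus $w_\lambda\leq u$. Mollification does not increase $n_\lambda$, so Lemma \ref{lem.mod}(b) extends this inequality to all $\lambda\in\F_e$. Hence $\underline v\leq u$ for every self-similar solution $v$, and $v\leq u$ by Proposition \ref{prop.comp}. Thus $f$ is the largest profile. Since $\theta>\sigma/(p-1)$, the same argument applies to $f^*$. It follows that $f=f^*$ and that every profile lies below $f^*$. The minimality of $f_*$ was shown in the previous subsection.
\end{proof}

\end{document}
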